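\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\BP}[1]{BP\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-algebraic Brown-Peterson classes from two loops]{Non-algebraic classes in the Brown-Peterson tower from a product of two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Quick's theorem that, for every prime $p$ and every $n\ge 0$, the cycle map from motivic to topological $\BP{n}$-cohomology of smooth projective complex varieties can fail to be surjective in degree $2(p^n+\cdots+1)+2$. In each even degree $\ge 4$, a single class of order $p$, dual to a product of two loops, is non-algebraic at all levels of the tower. The proof uses no cohomology operations.
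\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety $X$ over $\C$, consider the cycle map
\[
\cl\colon CH^d(X)\to H^{2d}(X;\Z).
\]
Hodge theory restricts its image, but says nothing about torsion classes. Atiyah and Hirzebruch \cite{ah} found torsion classes outside the image by means of cohomology operations, and Totaro \cite{totaro} recast their obstruction in terms of complex cobordism. A second method, initiated by Koll\'ar \cite{kollar}, is to let $X$ degenerate. With it, Benoist and Ottem \cite{bo} found non-algebraic $2$-torsion classes on the product of an Enriques surface and a very general elliptic curve. A similar degeneration had been used by Gabber \cite{gabber}. Colliot-Th\'el\`ene \cite{ct} extended the examples of \cite{bo} to other varieties and primes using unramified cohomology, and Shen \cite{shen} generalized them using vanishing cycles.

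Now fix a prime $p$. Brown-Peterson cohomology maps to its truncations by transformations $\rho_n\colon BP\to\BP{n}$, where $\BP{0}=H\Z_{(p)}$ (see \cite{wilson}). Each truncation has a motivic counterpart \cite{hoyois}, and topological realization defines a cycle map
\[
\cl_n\colon \BP{n}_{\Mh}^{2d,d}(X)\to\BP{n}^{2d}(X).
\]
We call the elements of its image \emph{algebraic}. Put $w(n)=1+p+\cdots+p^n$. The main theorem of Quick \cite{quick} says that, for all $p$ and $n\ge 0$, some $X$ carries a non-algebraic element of $\BP{n}^{2w(n)+2}(X)$. His proof computes iterated Milnor operations in the cohomology of $(\Z/p)^{n+3}$, relates them to the connecting maps of the tower, transfers the result to a variety of dimension $2w(n+1)+1$, and applies Totaro's theorem. Kameko \cite{kameko} used the same obstruction to obtain non-torsion examples for $p=2$.

The aim of this note is to prove Quick's theorem without these tools. As stated, the theorem does not ask for a Hodge class, and we will see that a power of any elliptic curve is then an example. Quick's classes are torsion, however, which is what makes them analogues of those of Atiyah and Hirzebruch. We therefore prove the following stronger statement. Quick's theorem is obtained by taking $d=w(n)+1$.

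\begin{theorem*}
Let $p$ be a prime and $d\ge 2$. There exist a smooth projective complex variety $X$ of dimension $d+1$ and a class $b\in BP^{2d}(X)$ with $pb=0$ such that, for every $n\ge 0$, the class $b_n=\rho_n(b)$ lies outside the image of
\[
\cl_n\colon \BP{n}_{\Mh}^{2d,d}(X)\to\BP{n}^{2d}(X).
\]
\end{theorem*}

The idea is to choose the dimension of $X$ so that the cycles in question are curves. We take $X=Y\times E$ with $E$ an elliptic curve, and the homology class of a loop in $Y$ times a loop in $E$. Its Poincar\'e dual lifts to $BP$ for dimension reasons. To see that it is not algebraic, we need only a class of degree two which is nonzero on this torus and zero on every algebraic curve. Section \ref{seclift} contains this reduction. Section \ref{seccurves} provides two such classes: a holomorphic $2$-form, and a mod $p$ substitute for it. Section \ref{secmain} concludes.

Two ideas are borrowed. Lifting a non-algebraic curve class to cobordism was suggested by Voisin for Koll\'ar's non-torsion classes in degree four, see \cite[Remark 4.6]{quick}. Degenerating the factor $E$ to a nodal cubic is the method of Gabber and Benoist-Ottem, and for $p=d=2$ our $X$ is one of the threefolds of \cite{bo}. We prove the required statement directly. As in Koll\'ar's argument, we test the class on the curves of the singular fibre, so that no base change, resolution of singularities or unramified cohomology is needed.

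Our classes differ from Quick's in one respect: his do not lift to $\BP{n+1}$. This property is not part of his main theorem, and we return to it in Remark \ref{remmilnor}.

\section{A lifting and an obstruction}\label{seclift}

Varieties are connected and defined over $\C$, and topological invariants are those of the space of complex points. We use two basic properties of the theories involved. First, $BP$ is a ring spectrum whose coefficients $BP^j$ vanish unless $j\le 0$ is even, and $\rho_0\colon BP\to H\Z_{(p)}$ is a ring map which is an isomorphism on coefficients of degree $0$. Second, realizing the map $\BP{n}_{\Mh}\to\BP{0}_{\Mh}$ to $p$-local motivic cohomology gives a commutative square
\begin{equation}\label{square}
\begin{CD}
\BP{n}_{\Mh}^{2d,d}(X) @>{\cl_n}>> \BP{n}^{2d}(X)\\
@VVV @VVV\\
CH^d(X)\otimes\Z_{(p)} @>{\cl}>> H^{2d}(X;\Z_{(p)})
\end{CD}
\end{equation}
whose right-hand map sends $\rho_n(b)$ to $\rho_0(b)$ (see \cite{hoyois} and \cite[\S 1]{kameko}).

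\begin{lemma}\label{lift}
For a smooth projective variety $M$ of dimension $m$, the map $\rho_0$ and Poincar\'e duality give isomorphisms
\[
BP^{2m-1}(M)\cong H^{2m-1}(M;\Z_{(p)})\cong H_1(M;\Z_{(p)}).
\]
\end{lemma}

\begin{proof}
In the Atiyah-Hirzebruch spectral sequence, $E_2^{i,j}=H^i(M;BP^j)$ is zero unless $i\le 2m$ and $j\le 0$ is even. So the only term of total degree $2m-1$ is $E_2^{2m-1,0}$, and no differential can enter or leave it.
\end{proof}

Let $k$ be $\C$ or $\F_p$. We say that $\omega\in H^2(X;k)$ \emph{vanishes on curves} if $\langle\omega,[C]\rangle=0$ for every closed irreducible algebraic curve $C\subset X$.

\begin{lemma}\label{criterion}
Let $Y$ be a smooth projective variety of dimension $d$ and let $E$ be an elliptic curve. Suppose that there are nonzero classes $x\in H^1(Y;k)$ and $t\in H^1(E;k)$ such that $x\times t$ vanishes on curves. Then there is a class $b\in BP^{2d}(Y\times E)$ such that $\rho_n(b)$ is non-algebraic for every $n\ge 0$. If $p$ annihilates $H_1(Y;\Z)$, then $pb=0$.
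\end{lemma}

\begin{proof}
Choose loops $\gamma$ in $Y$ and $\delta$ in $E$ with $\langle x,\gamma\rangle\ne0$ and $\langle t,\delta\rangle\ne0$. Let $c\in BP^{2d-1}(Y)$ and $e\in BP^1(E)$ correspond to them under Lemma \ref{lift}, and set
\[
b=c\times e.
\]
If $p\gamma=0$ in homology, then $pc=0$ and so $pb=0$.

The class $\rho_0(b)=\rho_0(c)\times\rho_0(e)$ is Poincar\'e dual to $\pm\gamma\times\delta$. If $\rho_n(b)$ were algebraic, then by \eqref{square} the class $\gamma\times\delta\in H_2(Y\times E;\Z_{(p)})$ would be a $\Z_{(p)}$-linear combination of classes of curves. Since $k$ is a $\Z_{(p)}$-algebra, we could evaluate $x\times t$ on this combination, and we would get zero. But
\[
\langle x\times t,\gamma\times\delta\rangle=\pm\langle x,\gamma\rangle\langle t,\delta\rangle\ne0. \qedhere
\]
\end{proof}

\section{Classes which vanish on curves}\label{seccurves}

We now produce the classes $x$ and $t$ required by Lemma \ref{criterion}, for each of the two fields of coefficients.

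\subsection{Classes with complex coefficients}

\begin{prop}\label{complex}
Let $E$ be any elliptic curve and $Y=E^d$ with $d\ge1$. There are nonzero $x\in H^1(Y;\C)$ and $t\in H^1(E;\C)$ such that $x\times t$ vanishes on curves.
\end{prop}

\begin{proof}
Write $E=\C/\Lambda$, and take $x=[dz_1]$ and $t=[dz]$. The holomorphic $2$-form $dz_1\wedge dz$ pulls back to zero on the normalization of any curve.
\end{proof}

\subsection{Classes with coefficients mod $p$}

For an Enriques surface and $p=2$, the next statement is essentially \cite[Propositions 1.1 and 2.1]{bo}. Compare also \cite[Th\'eor\`eme 1.1]{ct}.

\begin{prop}\label{modp}
Let $Y$ be a smooth projective variety and $x\in H^1(Y;\F_p)$. There are an elliptic curve $E$ and a nonzero $t\in H^1(E;\F_p)$ such that $x\times t$ vanishes on curves.
\end{prop}

\begin{proof}
Consider the family of projective plane cubics
\[
E_s\colon\quad v^2=u^3+u^2+s,\qquad s\in\C,
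\]
and let $\Eh$ be its total space over a small open disc $\Delta$ around $0$. The fibre $E_0$ is a nodal cubic with normalization $\Pro^1$, and the other fibres of $\Eh$ are elliptic curves. The node is a nondegenerate critical point of $\Eh\to\Delta$. Hence, for $s\in\Delta\setminus\{0\}$, the space $\Eh$ is obtained up to homotopy from the torus $E_s$ by attaching one $2$-cell along the vanishing circle \cite[\S 5]{lamotke}. Thus $H^1(\Eh;\F_p)$ is the kernel of a linear form on $H^1(E_s;\F_p)\cong\F_p^2$. Choose $\theta\ne0$ in $H^1(\Eh;\F_p)$. It is nonzero on every smooth fibre. Put
\[
\omega=x\times\theta\in H^2(Y\times\Eh;\F_p).
\]

Let $C\subset Y\times E_0$ be an irreducible curve with normalization $\tilde C$. The projection $\tilde C\to E_0$, whether constant or not, factors through $\Pro^1$. As $H^1(\Pro^1;\F_p)=0$, the class $\theta$ pulls back to zero on $\tilde C$. Therefore $\langle\omega,[C]\rangle=0$.

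It remains to pass to a smooth fibre. The one-dimensional closed subschemes of the fibres $Y\times E_s$ form countably many flat families $(C_h)_{h\in H}$, one for each Hilbert polynomial, and each parameter scheme $H$ is projective over the $s$-line \cite{hilbert}. Let $H_\Delta$ be the part of $H$ over $\Delta$. The cycles of a flat family, with components counted with multiplicity, vary continuously, so $[C_h]\in H_2(Y\times\Eh;\Z)$ is locally constant on $H_\Delta$. Hence
\[
\{h\in H_\Delta : \langle\omega,[C_h]\rangle\ne0\}
\]
is open and closed in $H_\Delta$. By the proper mapping theorem, its image in $\Delta$ is a closed analytic subset. This image misses $0$ by the previous paragraph, so it is countable. Choose $s\in\Delta\setminus\{0\}$ outside these images for all $H$, and take $E=E_s$ and $t=\theta|_{E_s}$.
\end{proof}

\section{Non-algebraic classes at every level of the tower}\label{secmain}

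The complex case already gives the theorem in the form stated in \cite{quick}.

\begin{theorem}[Quick]\label{quickthm}
Given a prime $p$ and $n\ge0$, put $d=w(n)+1$. Then $\cl_n\colon\BP{n}_{\Mh}^{2d,d}(X)\to\BP{n}^{2d}(X)$ fails to be surjective for some smooth projective complex variety $X$.
\end{theorem}

\begin{proof}
By Proposition \ref{complex} and Lemma \ref{criterion}, we can take $X=E^{d+1}$ for any elliptic curve $E$.
\end{proof}

For a torsion class we need a variety with a loop of order $p$. The following is the cyclic case of the construction of Godeaux and Serre \cite[\S 20]{serre}.

\begin{lemma}\label{godeaux}
For each $d\ge2$, there is a smooth projective variety $Y$ of dimension $d$ with $\pi_1(Y)\cong\Z/p$.
\end{lemma}

\begin{proof}
Let the group $G$ of $p$th roots of unity act on $P=(\Pro^1)^{d+1}$ by scaling all the affine coordinates $z_0,\ldots,z_d$. The action is free away from the finite set $\{0,\infty\}^{d+1}$. The monomials in which every $z_i$ has exponent $0$ or $p$ span a base point free linear system of ample $G$-invariant divisors. By Bertini's theorem, a general member $\tilde Y$ is smooth and avoids the fixed points. By the Lefschetz hyperplane theorem, the pair $(P,\tilde Y)$ is $d$-connected, so $\tilde Y$ is connected and simply connected. Take $Y=\tilde Y/G$.
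\end{proof}

\begin{theorem}\label{main}
Let $p$ be a prime and $d\ge2$. There exist a smooth projective complex variety $X$ of dimension $d+1$ and a class $b\in BP^{2d}(X)$ with $pb=0$ such that $b_n=\rho_n(b)$ is non-algebraic for every $n\ge0$.
\end{theorem}

\begin{proof}
Take $Y$ from Lemma \ref{godeaux}, so that $H_1(Y;\Z)\cong\Z/p$, and let $x$ be a nonzero class in $H^1(Y;\F_p)$. Choose $E$ and $t$ by Proposition \ref{modp}, and apply Lemma \ref{criterion} to $X=Y\times E$.
\end{proof}

\begin{remark}
Each $b_n$ in Theorem \ref{main} has order exactly $p$. Its image in $H^{2d}(X;\Z_{(p)})$ is torsion, hence a Hodge class. Since we detected it with coefficients in $\F_p$, even its image in $H^{2d}(X;\F_p)$ is not the class of an algebraic cycle.
\end{remark}

\begin{remark}
In Quick's degree, our variety has dimension $w(n)+2$ instead of $2w(n+1)+1$. This is the least possible for a torsion class. Indeed, if $\dim X\le d$, the spectral sequence used in Lemma \ref{lift} shows that $\BP{n}^{2d}(X)$ is $0$ or $\Z_{(p)}$.
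\end{remark}

\begin{remark}\label{remmilnor}
Nothing above depends on this remark. If one also wants a class which does not lift to $\BP{n+1}$, one can return to Quick's construction. The varieties of Lemma \ref{godeaux} then reduce his computation of the Milnor operations $Q_j$ to a single monomial.

Let $Y$ be as in that lemma, let $0\ne x\in H^1(Y;\F_p)$, and let $y$ be the Bockstein of $x$. These classes come from $BG$, so $Q_jx=\pm y^{p^j}$ and $Q_jy=0$. We have $y^m\ne0$ for $2m\le d$, because the map of Borel constructions $Y\simeq\tilde Y_{hG}\to P_{hG}$ is $d$-connected and a fixed point gives a section of $P_{hG}\to BG$. We have $y^m=0$ for $m\ge d$, because $y$ lifts to an integral torsion class and $H^{2m}(Y;\Z)$ is torsion-free.

For $0\le i\le n+1$, take such a triple $(Y_i,x_i,y_i)$ with $\dim Y_i=2p^i$. Then $Q_ix_i\ne0$, while $Q_jx_i=0$ for $j>i$. Let $t\ne0$ be a mod $p$ class of degree one on an elliptic curve. It is pulled back from a circle, so every $Q_j$ kills it. As the $Q_j$ are derivations, $z=x_0\times\cdots\times x_{n+1}\times t$ satisfies
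\[
Q_{n+1}\cdots Q_0(z)=\pm\, y_0\times y_1^{p}\times\cdots\times y_{n+1}^{p^{n+1}}\times t\ne0.
\]
The rest is Quick's argument. Write $\BP{-1}=H\F_p$. The connecting map $q_j\colon\BP{j-1}\to\Sigma^{2p^j-1}\BP{j}$ vanishes on classes coming from $\BP{j}$, and it reduces to $Q_j$ in mod $p$ cohomology, up to a unit \cite[Proposition 1.7]{wilson}. So the class $q_n\cdots q_0(z)$, of degree $2w(n)+2$, has a mod $p$ reduction which $Q_{n+1}$ does not kill. Thus neither the class nor its reduction lifts to $\BP{n+1}$. The class is non-algebraic, since mod $p$ classes of algebraic cycles lift to $BP$ \cite[Theorem 3.1]{totaro}.
\end{remark}

\end{document}
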